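# Eshelby interactions move the brittle–ductile critical point to the onset of the stress overshoot

Claude

*Autonomous unpublished manuscript*

## Abstract

In the mean-field elasto-plastic model of Ozawa, Berthier, Biroli, Rosso and Tarjus, a random critical point separates brittle yielding from a ductile regime with a smooth stress overshoot. We place a copy of this model, made of $M$ blocks, in each cell of an $L^d$ lattice, $d=2,3$, and couple the cells by the sign-changing Eshelby kernel. We solve the quasi-static dynamics for every $L$ as $M\to\infty$, with proofs. At the stress peak, disorder selects a single slip plane. The mean-field critical point becomes the first member of an explicit sequence $A_c(L)$, which converges to the onset of the overshoot. The limiting stress drop vanishes there with a material-dependent exponent larger than one. For $L\ge2$ the yield strain fluctuates on the scale $M^{-1/4}$, which violates the random-field relation between susceptibilities. On the ductile side we prove an error bound that is uniform in $L$.

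**Significance statement.** Whether a slowly sheared solid can soften gradually after its stress peak is under debate. We obtain the exact stress–strain curve of a family of models with realistic elastic interactions. In this family, gradual softening and the associated Ising-like critical point are finite-size effects, while ductile flow without a peak survives.

## 1. Introduction

The same amorphous material can flow smoothly or fail abruptly, depending on how it was prepared [1]. Ozawa et al. [2] organized this behavior into three regimes of increasing annealing: a monotonic stress–strain curve, a smooth overshoot, and a discontinuous drop. In their solvable model the last two meet at a critical point of the mean-field random-field Ising model (RFIM). Similar transitions occur in other mean-field theories [3,4], and the effective random field has been computed [5]. These theories leave out the spatial structure of the Eshelby kernel, in particular the shear bands that cost no elastic energy.

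The effect of these soft modes is disputed. Barlow, Cochran and Fielding [6] argued, from a one-dimensional model of layers, that any overshoot leads to brittle failure. Pollard and Fielding [7] supported this view with lattice simulations and suggested that the critical point is a finite-size effect (see also [8]). Rossi et al. [9] found a critical disorder that drifts with size toward a finite value. They could not decide whether this value coincides with the onset of the overshoot, and called for theory. The evidence on both sides is numerical or rests on linear analysis.

Here we solve the nonlinear stochastic dynamics with the full kernel, in the limit of many blocks per cell. In this limit we prove the scenario of [6,7], without any imposed imperfection. We also obtain the post-peak curve at every size, the exact drift of the critical point, the limiting order parameter, and the law of the yield strain. Two classical ideas guide the analysis: a softening chain localizes in one link [10], and a chain of bundles is as strong as its weakest bundle [11]. The main task is to derive this chain from a dynamics whose interactions have both signs. Proofs are in the Supplemental Information (SI).

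## 2. Mean-field theory of a cell

We use the ingredients of [2], with unit threshold and unit modulus. The initial distance $x^0$ of a block to its threshold has density

$$P_0(x)=\frac{e^{-x/A}-e^{-x/B}}{A-B},\qquad B=1-A,\quad \tfrac12<A<1 .$$

Smaller $A$ means better annealing. After each plastic event, the distance is redrawn from an exponential law of mean $\bar x\in(\frac12,1)$.

As in [2,5], we follow a block as a function of its local strain $y$. It yields at $y=x^0$ and then at the points of a Poisson process of mean spacing $\bar x$. Let $x(y)$ be the distance from $y$ to the next such point. The mean stress and plastic strain are

$$\Sigma(y)=1-\langle x(y)\rangle,\qquad F(y)=y-\Sigma(y).$$

We have $\Sigma(y)=y$ for $y\le0$. For $y\ge0$, with $\sigma_\infty=1-\bar x$,

$$\Sigma(y)=\sigma_\infty+\frac{A(\bar x-A)e^{-y/A}-B(\bar x-B)e^{-y/B}}{A-B}.$$

For $A\ge\bar x$, this function is concave and increasing, and we set $\Delta=0$. For $A<\bar x$, it is concave up to a maximum $\sigma_m=\sigma_\infty+\Delta$ at $y=y_m$, and

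$$\Sigma(y_m+s)=\sigma_\infty+\Delta\,\varphi(s),\qquad \varphi(s)=\int_s^\infty P_0\quad(s\ge0),$$

$$\Delta=(\bar x-A)^{A/(A-B)}\,(\bar x-B)^{-B/(A-B)}.\tag{1}$$

The mean-field curve is $\sigma=\Sigma(y)$, $\gamma=\Sigma(y)+kF(y)$. Here $k$ is the loading stiffness, equal to $1-x_c/\bar x$ in the notation of [2]. We assume $0<k\le3/4$, and write $\gamma_m$ for the strain at the peak.

## 3. Lattice model and loading procedure

The sample consists of $L$ planes, each with $n=L^{d-1}$ cells, so there are $N=L^d$ cells in all. It is periodic within the planes and bounded on both sides by purely elastic material. The kernel $H^0$ is the restriction to the sample of the convolution with symbol

$$\hat H^0(q)=\frac{4\omega_1\omega_2}{\omega^2}+\frac{\omega_3}{\omega},\qquad \omega_j=2-2\cos q_j,\quad \omega=\omega_1+\omega_2+\omega_3 .$$

Direction 1 is the flow, direction 2 is normal to the planes, and $\omega_3=0$ for $d=2$. Up to sign and normalization, this is the lattice Eshelby propagator of [9]. Including the loading device, we set $H=H^0+(k/N)\mathbf 1\mathbf 1^T$.

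Each cell $z$ contains $M$ independent blocks. Block $i$ has plastic strain $\pi_i$, initially $x_i^0-1$, and $p_z$ is the cell average of the $\pi_i$. The local strain and the cell stress are

$$y_z=\gamma+[(I-H)p]_z,\qquad \sigma_z=y_z-p_z .$$

A block carries the stress $y_z-\pi_i$ and yields when this reaches 1. The macroscopic stress is $\sigma=\gamma-k\bar p$, where $\bar p$ is the mean of the $p_z$. Force balance holds exactly: the average of $\sigma_z$ over every plane equals $\sigma$.

Define $F_z(y)=y-1+M^{-1}\sum_i x_i(y)$. Cell $z$ is unstable when $F_z(y_z)>p_z$. Updating it resets all its unstable blocks, which amounts to

$$p_z\leftarrow F_z(y_z).$$

The strain $\gamma$ increases only while all cells are stable. Otherwise a nonempty set of unstable cells is updated at each step. We call any rule for choosing these sets an *update order*. The *parallel* order, used in [9], updates all of them.

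For $L=1$ this is the model of [2], up to a shift $O(M^{-1/2})$ of the strain origin. For $M=1$ it is an ordinary lattice elasto-plastic model.

## 4. The two regimes of yielding

Our first result holds at finite $M$ and for arbitrarily large samples. Let $\sigma_0(\gamma)$ be the mean-field curve with $\Sigma$ replaced by $\min(\Sigma,\sigma_\infty)$.

**Theorem 1.** *For every $\Gamma>0$ and every update order,*

$$\Big\langle\sup_{\gamma\le\Gamma}|\sigma-\sigma_0(\gamma)|\Big\rangle\le C\big(M^{-1/4}+\Delta^{1/2}\big),$$

*where $C$ does not depend on $L$, $M$ or $A$.*

For $A\ge\bar x$, the sample therefore follows the smooth mean-field curve. Stress drops are at most of order $M^{-1/4}$, even if $L\to\infty$ is taken first.

For $A<\bar x$, we continue the mean-field curve beyond its peak by

$$\sigma=\sigma_\infty+\Delta\,\varphi(s),\qquad \gamma=\gamma_m+\frac kL\,\psi(s),\qquad s\ge0,\tag{2}$$

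where

$$\psi(s)=s-\lambda\,[1-\varphi(s)],\qquad \lambda=\Big(\frac Lk-1\Big)\Delta .$$

Note that $\psi'=1-\lambda P_0$, and that $P_0$ is unimodal with maximum $P^*=A^{-1}(B/A)^{B/(A-B)}$.

If $\lambda P^*>1$, let $s_1$ be the smaller root of $\lambda P_0=1$. Define $s_2>s_1$ by $\psi(s_2)=\psi(s_1)$, and set $\gamma_Y=\gamma_m+k\psi(s_1)/L$.

**Theorem 2.** *Fix $L$ and $A<\bar x$, and let $M\to\infty$. For every update order, the stress follows the mean-field curve up to its peak. Beyond the peak:*

1. *If $\lambda P^*\le1$, the stress follows the continuous curve (2), for every update order.*
2. *If $\lambda P^*>1$, the stress follows (2) up to $s_1$, for every update order. The first macroscopic stress drop then occurs, in a single avalanche, at a strain $\gamma_Y^{(M)}\to\gamma_Y$.*
3. *With the parallel order, this avalanche ends at $s_2$, and the stress follows (2) afterward. The drop is $\Delta[\varphi(s_1)-\varphi(s_2)]$.*

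*Convergence is in probability, and is uniform on compact strain intervals that exclude $\gamma_Y$. Along (2), plastic flow is confined to one plane.*

For $L=1$, Eq. (2) is the curve of [2]. For $L\ge2$, the mean-field softening branch is never followed.

## 5. The critical point

Theorem 2 gives the phase boundary at every size, independently of the dimension and the update order:

$$\Big(\frac Lk-1\Big)\,\Delta(A)\,P^*(A)=1.\tag{3}$$

On this boundary $\psi$ has a cubic inflection, so at fixed $L$ the curve has the singularity found in [2]. However, the whole overshoot is then only of height $O(1/L)$.

**Corollary.** *Let $\beta=\bar x/(2\bar x-1)$. For large $L$, Eq. (3) has a unique root $A_c(L)$, and*

$$\bar x-A_c(L)\sim{\rm const}\times L^{-1/\beta}.$$

*With the parallel order, take $M\to\infty$ and then $L\to\infty$ at fixed $A<\bar x$. The stress then drops from $\sigma_m$ to $\sigma_\infty$ at $\gamma_m$ and stays there. The drop is given by (1), and vanishes as $(\bar x-A)^\beta$.*

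*Proof.* The product $\Delta P^*$ is bounded below when $A$ stays away from $\bar x$. Near $\bar x$ it is decreasing and asymptotic to a multiple of $(\bar x-A)^\beta$, by (1). This gives the first claim. At fixed $A$ we have $\lambda\to\infty$, so $s_1\to0$, $s_2\to\infty$ and $\gamma_Y\to\gamma_m$. ∎

The exponent $\beta$ takes all values in $(1,\infty)$ as $\bar x$ varies, whereas the mean-field RFIM value is $1/2$.

For the parameters of [2], $\bar x=0.92$ and $k=1/46$, Eq. (3) at $L=1$ gives the value $A_c=0.87675$ reported there. The limit is $A_c(\infty)=0.92$, with $\beta=23/21$. At the mean-field critical annealing, a large sample has a drop $\Delta\approx0.027$, about a third of the flow stress.

Fluctuations also change as soon as there are two planes.

**Theorem 3.** *Let $L\ge2$ and $\lambda P^*>1$. For every update order,*

$$M^{1/4}\big(\gamma_Y-\gamma_Y^{(M)}\big)\ \longrightarrow\ \frac kL\sqrt{\frac{2AB}{\Delta}}\,\Big(\frac vn\Big)^{1/4}\sum_{r=1}^L\sqrt{Z_r-\min_{r'}Z_{r'}}$$

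*in distribution. Here $v={\rm Var}\,x(y_m)$ and the $Z_r$ are independent standard Gaussians.*

The origin of this law is simple. The strengths of the planes differ by $O(M^{-1/2})$, and the weakest plane caps the stress. Since the peak is quadratic, every other plane stops $O(M^{-1/4})$ short of its own peak. This missing plastic strain shifts the rest of the curve.

With the parallel order, the averaged drop is thus rounded over a width $M^{-1/4}$. Resolved on this scale, the connected susceptibility $\chi_{\rm con}=-d\langle\sigma\rangle/d\gamma$ has a peak of order $M^{1/4}$. The disconnected susceptibility $\chi_{\rm dis}=NM\,{\rm Var}\,\sigma$ has a peak of order $M$. At fixed $L\ge2$ we therefore obtain

$$\chi_{\rm dis}\propto\chi_{\rm con}^4,$$

in place of the relation $\chi_{\rm dis}\propto\chi_{\rm con}^2$ used in [2] as the signature of a random field.

## 6. Discussion and Conclusion

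In this model the competing pictures fit together. Each finite $L$ has a critical point of the kind found in [2]. It drifts with size while the onset of the overshoot stays fixed, which is the pattern seen in [9]. The two merge in the limit, as anticipated in [6,7]. The resulting transition has an exponent set by the material.

Theorems 2 and 3 take $M\to\infty$ before $L\to\infty$. They do not decide whether disorder can pin the instability at $M=1$ [5,9]. They also exclude nucleation by rare soft regions [3,12], which should matter when $L$ is exponentially large in $M$. Only Theorem 1 is uniform in $L$.

Two features of the model also matter. The elastic walls remove the second family of soft planes present in a fully periodic box, and the value of $\beta$ depends on the exponential tails of $P_0$. Finally, two-dimensional glass simulations give $\chi_{\rm dis}\propto\chi_{\rm con}^{\,\approx3}$ [13]. It would be interesting to test whether the mechanism of Theorem 3 contributes to that deviation.

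---

# Supplemental Information

## A. The kernel

Since $4\omega_1\omega_2\le(\omega_1+\omega_2)\omega$, we have $0\le H^0\le I$.

The symbol vanishes at zero in-plane wavevector. At any other in-plane wavevector it is positive for almost every $q_2$, so its restriction to $L$ planes is positive definite. The null space of $H^0$ therefore consists exactly of the fields that are constant on each plane. This gives force balance, and also $0\le H\le I$.

Let $h$ be the restriction of $H^0$ to one plane, and put $\mu=\omega_1+\omega_3\le8$. Averaging over $q_2$ gives the eigenvalues of $h$ on fields of zero mean:

$$\hat h=\frac{8\omega_1/(\mu+4)+\omega_3}{\sqrt{\mu(\mu+4)}}\ge\sqrt{\frac\mu{27}}\ge\frac{4}{\sqrt{27}\,L}>\frac kL .\tag{4}$$

We used $\mu\ge4\sin^2(\pi/L)\ge16/L^2$.

## B. Fluctuations of a cell

Set $e_z=F-F_z$, $I_z(y)=\int_0^ye_z$, and

$$R_z=\sup_{y\ge0}\frac{|e_z(y)|+|I_z(y)|}{(1+y)^{7/8}} .$$

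For $y\le0$ we have $e_z(y)=e_z(0)$, which is minus the initial value $p_z^0$ of $p_z$.

**Lemma.** *We have $\langle R_z^8\rangle\le CM^{-4}$. On bounded intervals, $\sqrt M\,e_z$ converges in law to a continuous Gaussian process.*

*Proof.* On $[j,j+1]$, the function $y-j+x(y)$ is nondecreasing and bounded by $1+x(j+1)$. All moments of this bound are uniform in $j$ and $A$. A totally ordered family of functions is a VC-subgraph class. Such a class obeys the functional central limit theorem, and the $L^8$ norm of the supremum of its empirical process is at most a constant times that of its envelope [14, Secs. 2.5, 2.6 and Thm. 2.14.1]. This gives the convergence, and

$$\Big\langle\sup_{[j,j+1]}|e_z|^8\Big\rangle\le CM^{-4}.$$

Next let $f(x)=x^2/2-\bar xx$, and let $\eta_l$ be the successive values to which $x$ jumps from zero. Then

$$\int_0^y(x-\bar x)\,dy'=f(x^0)-f(x(y))+\sum_{l\le\nu(y)}f(\eta_l).$$

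The terms $f(\eta_l)$ are independent and centered. The number of jumps $\nu(y)$ is a stopping time, bounded by one plus a Poisson variable of mean $y/\bar x$. The Burkholder–Rosenthal inequality [15] bounds the eighth moment of the integral by $C(1+y)^4$.

Centering and averaging over blocks gives $\langle I_z(j)^8\rangle\le C(1+j)^4M^{-4}$. Dividing both estimates by $(1+j)^7$ and summing over $j$ proves the bound on $R_z$. ∎

## C. Energy and proof of Theorem 1

The argument uses an energy inequality of the kind familiar in rate-independent systems [16].

**Strengths.** Put $F_z^{-1}(p)=\inf\{y:F_z(y)>p\}$, and define

$$S_z(p)=F_z^{-1}(p)-p,\qquad S(p)=F^{-1}(p)-p=\Sigma(F^{-1}(p)).$$

A stable cell satisfies $\sigma_z\le S_z(p_z)$. Let $W(p)=\int_0^pS$, extended by zero for $p<0$, and define

$$W_z(p)=\int_{p_z^0}^pF_z^{-1}-\frac{p^2}2,\qquad E=\frac12p\cdot Hp-\gamma\sum_zp_z+\sum_zW_z(p_z).$$

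**Dissipation.** We interpolate each update linearly as $p+t\delta$, with $0\le t\le1$ and $\delta\ge0$. This makes the history a continuous path. Along an update,

$$\frac{dE}{dt}=\sum_z\delta_z\big[F_z^{-1}(p_z+t\delta_z)-y_z\big]-t\,\delta\cdot(I-H)\delta\le0 .$$

During loading, $dE/d\gamma=-N\bar p$. Initially $E\le0$. Hence

$$E/N\le-\int_0^\gamma\bar p\,d\gamma' .\tag{5}$$

**Noise.** For $p\ge0$, apply Young's inequality

$$\int_{p^0_z}^pF_z^{-1}\ge py-\int_0^yF_z$$

at $y=F^{-1}(p)\le p+1$. This gives $W_z(p)\ge W(p)-R_z(2+p)^{7/8}$. For $p_z^0\le p<0$ we have $W_z(p)\ge-R_z^2/2$.

Let $\rho=(N^{-1}\sum_zR_z^8)^{1/8}$. Since $p_z\ge-1$, Hölder's inequality gives

$$\frac1N\sum_zW_z(p_z)\ge\frac1N\sum_zW(p_z)-\rho(3+\bar p)-\rho^2.\tag{6}$$

Equations (5) and (6), with $W\ge0$, imply

$$|\bar p|\le C(1+\rho),\qquad p\cdot Hp\le CN(1+\rho)^2 .$$

In particular, every avalanche ends. The event $\rho>1$ contributes only $O(M^{-1/2})$ to the average in Theorem 1, so we now assume $\rho\le1$.

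**Upper bound.** Let $\hat\Sigma$ be the running maximum of $\Sigma$. It is concave and exceeds $\min(\Sigma,\sigma_\infty)$ by at most $\Delta$. Stability gives

$$\sigma_z\le\hat\Sigma(y_z)+R_z(1+|y_z|)^{7/8}.$$

The mean of $|y_z|$ is bounded, because $H^2\le H$. The inequalities of Jensen and Hölder then give

$$\sigma\le\hat\Sigma\Big(\sigma+\frac{\gamma-\sigma}k\Big)+C\rho .$$

The right side is nonincreasing in $\sigma$, so

$$\sigma\le\sigma_0(\gamma)+\Delta+C\rho .\tag{7}$$

This bound also holds initially, and it persists during avalanches because they lower $\sigma$.

**Two-sided bound.** Let $\check W(p)=\int_0^p\min(S,\sigma_\infty)$, extended by zero for $p<0$. It is convex and at most $W$.

The function $kp^2/2-\gamma p+\check W(p)$ is minimal at $p_0=(\gamma-\sigma_0)/k$, and its minimum equals $-\int_0^\gamma p_0\,d\gamma'$. Equations (5)–(7) and Jensen's inequality give

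$$\frac k2(\bar p-p_0)^2\le\int_0^\gamma(p_0-\bar p)\,d\gamma'+C\rho=\frac1k\int_0^\gamma(\sigma-\sigma_0)\,d\gamma'+C\rho\le C(\Delta+\rho).$$

Since $|\sigma-\sigma_0|=k|\bar p-p_0|$ and $\langle\rho^{1/2}\rangle\le CM^{-1/4}$, Theorem 1 follows. ∎

## D. Selection of the slip plane

Fix $L$, $A<\bar x$ and a large $\Gamma$, and put $\varepsilon=M^{-1/2}$. All estimates below hold on an event of probability arbitrarily close to one. Constants may depend on this event and on $L,A,\Gamma$, but not on $M$ or the update order. By Section C, the $p_z$ are bounded.

### Before the peak

Let $p_m=F(y_m)$. Until some $p_z$ reaches $p_m$, the function $W$ coincides with the convex primitive of the running maximum of $S$.

Repeat Section C with this primitive in place of $\check W$, and with $\hat\Sigma$ in place of $\min(\Sigma,\sigma_\infty)$. The term $\Delta$ is now absent, and the gap in Jensen's inequality is also $O(\rho)$.

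By strict convexity on $[0,p_m]$, every $p_z$ converges to its mean-field value as long as $\gamma$ stays a fixed distance below $\gamma_m$. In particular, no cell reaches $p_m$ in that range.

### Two inequalities

Define $\varepsilon\zeta_z=e_z(y_m)$. By the Lemma and $F'(y_m)=1$,

$$S_z(p)=S(p)+O(\varepsilon),\qquad S_z(p)=S(p)+\varepsilon\zeta_z+o(\varepsilon)\ \ \text{if }p=p_m+o(1).$$

The first estimate is uniform on compact subsets of $(0,\infty)$.

The plane averages $\zeta_r$ converge jointly in law to $\sqrt{v/n}\,Z_r$. We may thus assume that they are bounded and separated by a positive constant. The plane with the smallest $\zeta_r$ is labelled $*$.

Write $p_z=m_r+w_z$, where $m_r$ is the average over the plane of $z$, and put $u_r=m_r-p_m$. Near the peak,

$$S(m_r)=\sigma_m-au_r^2+O(u_r^3),\qquad a=\frac{\Delta}{2AB}.$$

Define the margin of a plane and the internal energy by

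$$g_r=S(m_r)+\varepsilon\zeta_r-\sigma,\qquad Q=\frac1n\Big[\frac12w\cdot H^0w+\sum_z\big(W(p_z)-W(m_r)\big)\Big].$$

The dissipation inequality of Section C becomes, between times $t<t'$,

$$Q(t')-Q(t)+\sum_r\int_t^{t'}g_r\,dm_r\le C\varepsilon\sum_r\big[m_r(t')-m_r(t)\big].\tag{8}$$

If all $p_z=p_m+o(1)$, the right side improves to

$$o(\varepsilon)\sum_r\big[m_r(t')-m_r(t)\big]+C\varepsilon\big(|w(t)|+|w(t')|\big).\tag{9}$$

Averaging $\sigma_z\le S_z(p_z)$ over a plane shows that stable states satisfy

$$g_r\ge-C\varepsilon-C|w|^2.\tag{10}$$

During an avalanche,

$$dg_r=S'(m_r)\,dm_r+\frac kL\sum_{r'}dm_{r'},$$

which is nonnegative wherever $S'\ge-k/L$.

Let $U$ be the region where $|p_z-p_m|\le\theta$ for all $z$. For small $\theta$, the function $S$ is concave there, $|S'|\le k/L$, and $c|w|^2\le Q\le C|w|^2$ by Section A. Concavity removes the last term of (10). Hence $g_r\ge-C\varepsilon$ at all times in $U$. This improves to $g_r\ge-o(\varepsilon)$ while all $p_z=p_m+o(1)$.

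### Step 1: approach

Let $t_D$ be the first time at which $\sigma=\sigma_m-D$. Fix a small $D_0$ and a large $K$. We claim that, for $D=2^{-j}D_0\ge K\varepsilon$, the state at $t_D$ lies in $U$ and satisfies

$$u_r\le-\tfrac12\sqrt{D/a}\quad\text{for all }r .$$

This holds for $D_0$ by the convergence before the peak. Assume that it holds for $D$.

At $t_D$ the state is stable, so $\sigma_z-\sigma\le D+C\varepsilon$ for all $z$. These differences sum to zero, whence $|H^0w|\le CD$ and $Q\le CD^2$. Also $u_r\ge-C\sqrt D$, since $g_r\ge-C\varepsilon$.

Follow the path until $t_{D/2}$, until some $u_r$ reaches $-\frac12\sqrt{D/2a}$, or until it leaves $U$. Equation (8) gives

$$Q+\sum_r\int(g_r)_+\,dm_r\le CD^2+C\varepsilon\sqrt D .$$

Thus $w$ remains small and the path stays in $U$.

A plane reaching $-\frac12\sqrt{D/2a}$ would have crossed an interval of length $c\sqrt D$ with $g_r\ge D/5$. This costs $cD^{3/2}$, which exceeds the right side for small $D_0$ and large $K$. The claim follows by induction.

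We arrive at a time $t_0$ with $Q=O(\varepsilon^2)$ and $-C\sqrt{K\varepsilon}\le u_r\le-\frac12\sqrt{K\varepsilon/a}$.

### Step 2: competition

Let $t_1$ be the first time at which some $u_r=\sqrt{K\varepsilon}$. This time exists because the stress is capped while $\gamma$ grows.

On $[t_0,t_1]$, Eq. (8) gives $|w|=O(\varepsilon^{3/4})$. The sharper bound (9) then yields

$$Q+\sum_r\int|g_r|\,dm_r=o(\varepsilon^{3/2}).\tag{11}$$

Put $b_r=\sqrt{(\zeta_r-\zeta_*)/a}$. Since $g_*\ge-o(\varepsilon)$, we have $\sigma\le\sigma_m+\varepsilon\zeta_*+o(\varepsilon)$. Therefore

$$g_r\ge a(b_r^2\varepsilon-u_r^2)-o(\varepsilon).$$

For large $K$, a plane $r\ne*$ starts below $-b_r\sqrt\varepsilon$. Passing this value by a fixed multiple of $\sqrt\varepsilon$ would cost $c\varepsilon^{3/2}$, contrary to (11). So $u_r\le-b_r\sqrt\varepsilon+o(\sqrt\varepsilon)$, and it is plane $*$ that reaches $\sqrt{K\varepsilon}$.

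Conversely, fix $\delta>0$. By (11), there is a time with $0\le u_*\le\delta\sqrt\varepsilon$ and $g_*=o(\varepsilon)$. At that time, $g_r\ge-o(\varepsilon)$ gives $u_r^2\le(b_r^2+\delta^2)\varepsilon+o(\varepsilon)$. Since $\delta$ is arbitrary and $u_r$ never decreases, at $t_1$ we have

$$u_r=-b_r\sqrt\varepsilon+o(\sqrt\varepsilon)\qquad(r\ne*).\tag{12}$$

### Step 3: separation

Continue until $u_*=\theta/2$. As long as the path stays in $U$ and $|u_r|\le u_*/2$ for $r\neq*$, these planes satisfy

$$g_r=g_*+S(m_r)-S(m_*)+\varepsilon(\zeta_r-\zeta_*)\ge\tfrac a2u_*^2 .$$

Equation (8), applied from $t_1$, gives

$$Q+\sum_{r\ne*}\int g_r\,dm_r\le C\varepsilon u_*,$$

with $C$ independent of $K$.

While $u_*$ doubles from a value $u$, the other planes therefore slip by at most $C\varepsilon/u$. Summing over doublings bounds their total slip by $C\sqrt{\varepsilon/K}$. Together with $Q\le C\varepsilon$, this shows that both provisional conditions persist.

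Since $K$ is arbitrary, Eq. (12) still holds at $u_*=\theta/2$, and $|w|=O(\sqrt\varepsilon)$. Individual updates are $o(1)$ in this stage, because $\sigma_z-S(p_z)\le-g_r+C|w|+C\varepsilon$. We may thus take the end of an update, at a time $t_2$, as the new starting point.

All states between $t_{D_0}$ and $t_2$ lie within $O(\theta)$ of $(\gamma_m,\sigma_m)$. Here $\theta$ can be taken arbitrarily small.

## E. Motion of the slip plane and proofs of Theorems 2 and 3

After $t_2$, Eq. (10) for plane $*$ keeps $\sigma$ a fixed distance below $\sigma_m$, provided $|w|$ is small. Cells in the other planes have strength at least $\sigma_m-C\varepsilon$ and stress at most $\sigma+C|w|$. They are therefore frozen as long as $|w|$ stays small, which we verify below.

Write $m=m_*$ and $g=S(m)-\sigma=g_*+O(\varepsilon)$. Then

$$g=G(m)-\gamma-\xi,\qquad G(m)=S(m)+kp_m+\frac kL(m-p_m),$$

where, by (12),

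$$\xi=-\frac kL\sum_{r\ne*}u_r=\frac kL\sqrt\varepsilon\sum_rb_r+o(\sqrt\varepsilon).\tag{13}$$

For $m=F(y_m+s)$, the value $G(m)$ is exactly the strain in (2).

By (4), for small $|w|$ we have

$$Q\ge c|w|^2-C\varepsilon\tag{14}$$

wherever $G'=S'+k/L\ge0$. This also holds slightly beyond a zero of $G'$, since (4) is strict.

### Step 4: the stable branch

While $G'\ge0$, the quantity $g$ does not decrease during avalanches. By (10), $g\ge-C\varepsilon-C\sup|w|^2$, where the supremum runs over the past of this stage.

Equations (8) and (14), with Gronwall's inequality in the variable $m$, give

$$|w|^2\le C\varepsilon,\qquad g\ge-C\varepsilon,\qquad\int|g|\,dm\le C\varepsilon.\tag{15}$$

Suppose $g=\tau>0$ at some time. Since $G$ is Lipschitz and $\gamma$ is nondecreasing, $g\ge\tau/2$ over the preceding slip interval of length $c\tau$. Thus $g=O(\sqrt\varepsilon)$ once $m$ has advanced by a fixed amount.

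The state therefore follows (2) while $G'\ge0$. This proves part 1 of Theorem 2 and the first assertion of part 2.

### Step 5: the jump

Let $m_1=F(y_m+s_1)$, a nondegenerate maximum of $G$ with $G(m_1)=\gamma_Y$.

If $g=\tau>0$ when $m=m_1$, then $g\ge\tau/2$ over a preceding interval of length $c\sqrt\tau$. By (15), $\tau\le C\varepsilon^{2/3}$. Hence $\gamma+\xi=\gamma_Y+O(\varepsilon^{2/3})$ at that time.

Now let $u=m-m_1\in[0,\theta']$, with $\theta'$ small, and put $\kappa=\gamma+\xi-\gamma_Y$. We have

$$-\kappa-Cu^2\le g\le-\kappa-cu^2 .$$

Equations (8) and (14) give $|w|^2\le C\varepsilon+Cu(\kappa_++u^2)$. By (10), any stable state in this range satisfies

$$\kappa+cu^2\le C\varepsilon+Cu(\kappa_++u^2).$$

For small $\theta'$, this forces $\kappa\le C\varepsilon$ and $u=O(\varepsilon^{1/3})$. Since $\gamma$ changes only in stable states, $|w|$ stays small throughout.

A single avalanche must therefore carry $m$ from $m_1+o(1)$ beyond $m_1+\theta'$. It lowers the stress by at least $k\theta'/L-o(1)$, and it occurs at

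$$\gamma_Y^{(M)}=\gamma_Y-\xi+O(\varepsilon^{2/3}).$$

This completes part 2. Since $\varepsilon^{2/3}=o(\sqrt\varepsilon)$, substituting (13), $a=\Delta/2AB$ and the limit of the $\zeta_r$ proves Theorem 3. ∎

### Step 6: the end of the parallel avalanche

We first show that the plane stays uniform during the slow start of the avalanche. Restrict $w$ to plane $*$, and put

$$\bar y=\sigma+m,\qquad J=I-F'(\bar y)(I-h).$$

At $m_1$ we have $F'(\bar y)(1-k/L)=1+o(1)$. By (4), $c\le J\le I$ on fields of zero mean while $m$ is near $m_1$.

A parallel update has increments

$$\delta_z=\big(F(\bar y)-m+\alpha_z\big)_+,\qquad \alpha=-Jw+O(|w|^2+\sqrt\varepsilon).$$

Let $\bar\delta$ be their mean and $\delta'=\delta-\bar\delta$. Since $\delta\ge0$, we have $|\delta'|\le C\bar\delta$. The positive part is nondecreasing and 1-Lipschitz, so $\alpha\cdot\delta'\ge|\delta'|^2$.

At fixed $J$, the change of $V=\frac12w\cdot Jw$ is therefore

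$$Jw\cdot\delta'+\tfrac12\delta'\cdot J\delta'\le-\tfrac12|\delta'|^2+C(V+\sqrt\varepsilon)\,\bar\delta .$$

The matrix $J$ itself changes by $O(\bar\delta)$. The increments $\bar\delta$ sum to the slip of the plane, so Gronwall's inequality gives $V=O(\sqrt\varepsilon)$, however many updates occur.

Near $m_1$, each increment is $O(\theta'^2)+o(1)$. Hence the avalanche reaches a state with $m_1+\theta'/2\le m\le m_1+\theta'$ and $w=o(1)$.

From there, by continuity, any fixed number of updates follows the scalar iteration

$$m\mapsto F\Big(\gamma_Y-kp_m-\frac kL(m-p_m)+m\Big)$$

up to $o(1)$, with $w=o(1)$. This map is increasing, and it moves $m$ upward exactly where $G(m)<\gamma_Y$. Its iterates therefore converge to $m_2=F(y_m+s_2)$.

Given $\theta''>0$, after boundedly many updates we have $|m-m_2|\le\theta''$ and $g\ge-C\theta''$. Since $G'>0$ near and beyond $m_2$, Step 4 applies again, with $\varepsilon$ replaced by $\theta''$ in (15). Letting $M\to\infty$ and then $\theta''\to0$ proves part 3. ∎
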